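\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ex}{\operatorname{ex}}

\title{A polynomial gap in the infinite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that infinite Sidon sets can be as dense as finite ones up to a factor $n^{\varepsilon}$, and Cilleruelo made the analogous conjecture for $C_4$-free graphs. We show that this principle is false for general bipartite Tur\'an problems. There is a subdivision $H$ of $K_{3,3}$ on $16$ vertices with $\ex(n,H)=n^{4/3+o(1)}$ such that every $H$-free graph $G$ on $\mathbb{N}$ satisfies
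$$\liminf_{n\to\infty}\frac{\log\delta(G_n)}{\log n}\le\frac13-c,$$
where $G_n$ is the graph induced on the first $n$ vertices and $c>0$ is an absolute constant. The same method shows that an infinite Sidon set or $C_4$-free graph growing at least as fast as $n^{0.483}$ must contain a fixed configuration that violates Desargues' theorem.
\end{abstract}

\section{Introduction}

The extremal examples for a combinatorial problem at different sizes need not be nested. How much density is lost if a single infinite object has to be good at every scale? The oldest instance of this question concerns \emph{Sidon sets}, sets of integers whose pairwise sums are distinct. The largest Sidon subset of $[n]=\{1,\dots,n\}$ has $(1+o(1))\sqrt n$ elements. Erd\H{o}s proved (see~\cite{HR}) that an infinite Sidon set $S$ has $|S\cap[n]|=O(\sqrt{n/\log n})$ for infinitely many $n$. He conjectured that nothing is lost in the exponent: for every $\varepsilon>0$, some Sidon set should have $|S\cap[n]|\ge n^{1/2-\varepsilon}$ for all large $n$. The best known exponent is $\sqrt2-1$, due to Ruzsa~\cite{Ruzsa}.

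For a graph $G$ on $\mathbb N$, let $G_n$ be the subgraph induced on $[n]$. The analogue of $|S\cap[n]|$ is the minimum degree $\delta(G_n)$. Cilleruelo~\cite{Cil} constructed a $C_4$-free graph with $\delta(G_n)\ge n^{\sqrt2-1+o(1)}$ and conjectured that $n^{1/2-\varepsilon}$ is attainable. Conlon, Fox and Sudakov~\cite{CFS} proved that every $K_{s,t}$-free graph with $2\le s\le t$ has $\delta(G_n)=O(n^{1-1/s}/(\log n)^{1/s})$ infinitely often. They also asked whether $\liminf\delta(G_n)/n^{1/3}=0$ for every $C_6$-free graph.

In these upper bounds the loss is only logarithmic. Sudakov, Tomon and Wagner~\cite{STW} found that antichains behave differently: an infinite antichain falls short of Sperner's bound by a factor polynomial in the size of the ground set. Their estimates were sharpened by Balister, Powierski, Scott and Tan~\cite{BPST}. The paper~\cite{STW} ends with the problem of understanding the growth of $\delta(G_n)$ in $H$-free graphs for bipartite $H$. The most basic question here is whether the exponent of the trivial bound $\delta(G_n)\le 2\ex(n,H)/n$ can always be approached, as is conjectured for $H=C_4$.

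We show that it cannot. Let $H$ be the subdivision of $K_{3,3}$ with branch vertices $\lambda,\lambda',P$ and $\mu_0,\mu_1,\mu_2$ in which
\begin{itemize}
\item each of $\lambda,\lambda'$ is joined to each of $\mu_0,\mu_1,\mu_2$ by a path of length $2$;
\item $P$ is joined to $\mu_0$ by an edge, and to $\mu_i$ by a path $P\ell_iQ_i\mu_i$ of length $3$ for $i=1,2$.
\end{itemize}
This graph is bipartite, with $16$ vertices and $19$ edges.

\begin{theorem}\label{thm:main}
We have $\ex(n,H)=n^{4/3+o(1)}$, but every $H$-free graph $G$ on $\mathbb N$ satisfies
$$\delta(G_n)<n^{\frac13-\frac1{6000}}$$
for infinitely many $n$.
\end{theorem}

To our knowledge, no graph or finite family of graphs was previously known to have different finite and infinite exponents. The dense finite $H$-free graphs are classical generalized quadrangles, which are also the standard $C_6$-free graphs of degree $\Theta(n^{1/3})$. The next result answers the question of Conlon, Fox and Sudakov, with a power saving, for all graphs that look locally like these quadrangles.

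\begin{theorem}\label{thm:c6}
If a graph $G$ on $\mathbb N$ contains neither $C_6$ nor $H$, then $\delta(G_n)<n^{0.303}$ for infinitely many $n$.
\end{theorem}

The same phenomenon occurs at the exponent $1/2$. Let $H^*$ be the incidence graph of the $12$ points $O,P,A,A',B,B',C_i,C_i',Q_i$ and the $14$ lines
\begin{gather*}
OAA',\quad OBB',\quad PAB,\quad PA'B',\quad BC_1C_2,\quad B'C_1'C_2',\\
OC_iC_i',\quad Q_iAC_i,\quad Q_iA'C_i',\quad PQ_i\qquad(i=1,2).
\end{gather*}
By Desargues' theorem, $H^*$ does not occur in a projective plane over a field. For $S\subset\mathbb N$, let $\Gamma(S)$ be the bipartite graph on two copies of $\mathbb Z$ in which $x$ is joined to $y$ if $y-x\in S$. Then $S$ is a Sidon set exactly when $\Gamma(S)$ is $C_4$-free.

\begin{theorem}\label{thm:sidon}
\begin{enumerate}[(i)]
\item We have $\ex(n,\{C_4,H^*\})=\Theta(n^{3/2})$, but every graph $G$ on $\mathbb N$ containing neither $C_4$ nor $H^*$ has $\delta(G_n)<n^{0.483}$ for infinitely many $n$.
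\item For every $n$ there is a Sidon set $S\subset[n]$ of size $\Omega(\sqrt n)$ such that $\Gamma(S)$ is $H^*$-free, but every infinite Sidon set with this property has $|S\cap[n]|<n^{0.483}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

This does not decide the conjectures of Erd\H{o}s and Cilleruelo. It shows that a construction proving either of them must differ from the classical finite examples already on subgraphs with $26$ vertices.

The idea behind all three theorems is as follows. Think of $[n]$ as a set of points, and of neighbourhoods in $[n]$ as lines. An infinite graph supplies two systems of lines on these points: a \emph{lower} one, from the vertices in $[n]$, and an \emph{upper} one, from the vertices in $[n^\theta]$ with $\theta>1$. Polynomially more upper lines than lower lines pass through a point. Using the Cauchy--Schwarz inequality, we surround an upper line with a figure of lower lines which, in a classical geometry, would determine it. But the lower lines carry too little information to single out one upper line. Hence the figure has two different completions, and together they form the forbidden graph.

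Section~\ref{sec:copy} sets up the counting. Theorems~\ref{thm:main} and~\ref{thm:c6} are proved in Sections~\ref{sec:paths} and~\ref{sec:main}, and Theorem~\ref{thm:sidon} in Section~\ref{sec:sidon}. We finish with some open problems.

\section{Configurations and copying}\label{sec:copy}

We keep track of exponents in the language of entropy. The tools of this section are versions of known ones. Lemma~\ref{lem:reg} is a standard uniformization argument (compare~\cite{ANSTV}). Lemma~\ref{lem:copy} is a combinatorial form of the copy lemma of Zhang and Yeung~\cite{ZY}, and is close to the reflection arguments of~\cite{CLrefl,JS}.

Throughout, we work with a sequence of finite \emph{host graphs}, indexed by a parameter $q\to\infty$ and having $q^{O(1)}$ vertices. We pass to subsequences without comment.

Let $F$ be a fixed graph with vertex set $V$. A \emph{configuration} on $F$ consists of a nonempty family $\F$ of embeddings (injective homomorphisms) of $F$ in each host, and one function $h:2^V\to\mathbb R$ with $h(\emptyset)=0$. We require that for every $S\subset V$, each member of $\F$ agrees on $S$ with $q^{h(V)-h(S)+o(1)}$ members, where the error term is uniform over $\F$.

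Let $\F_S$ be the family of restrictions to $S$. It has size $q^{h(S)+o(1)}$ and is a configuration on $F[S]$. Writing unions with commas, put
$$h(T\mid S)=h(S,T)-h(S),\qquad I(U;T\mid S)=h(T\mid S)-h(T\mid S,U).$$
Each member of $\F_S$ extends to $q^{h(T\mid S)+o(1)}$ members of $\F_{S\cup T}$. Therefore $h(T\mid S)$ is nonnegative and does not increase when $S$ grows, so $h$ obeys the usual rules for entropy.

We say that $S$ \emph{determines} $v$ if $h(v\mid S)=0$, and that $v$ is \emph{free over} $S$ otherwise. The \emph{weight} of a path $y_0\dots y_k$ in $F$ is $h(y_1,\dots,y_{k-1}\mid y_0,y_k)$, and a path of weight $0$ is \emph{light}. The path is \emph{Markov} if $h(y_0,\dots,y_k)=h(y_0)+\sum_i h(y_i\mid y_{i-1})$. Subpaths and reversals of Markov paths are Markov.

\begin{lemma}\label{lem:reg}
Any sequence of nonempty families $\G$ of embeddings of $F$ contains a configuration $\F$ with $|\F|\ge q^{-o(1)}|\G|$.
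\end{lemma}

\begin{proof}
By the pigeonhole principle there are numbers $e_S$ and a subfamily $\G'$ of size at least $|\G|/L$, where $L=(\log q)^{O(1)}$, such that for every $S$ each member of $\G'$ agrees on $S$ with between $e_S$ and $2e_S$ members of $\G$. In particular $|\G'_S|\le|\G|/e_S$. As long as some restriction to some $S$ is shared by fewer than $e_S/(2^{|V|+1}L)$ remaining members of $\G'$, delete these members. At most $|\G|/2L$ members are deleted in total. Along a subsequence, what remains is a configuration with $h(S)=\lim\log_q(e_\emptyset/e_S)$.
\end{proof}

Let $S,T\subset V$ be disjoint. To \emph{copy $T$ over $S$} means to add to $F$ a set $T'$ of new vertices, one for each vertex of $T$, joined to each other and to $S$ in the same way as the vertices of $T$.

\begin{lemma}\label{lem:copy}
Suppose that in a configuration on $F$ every vertex of $T$ is free over $S$. Then there is a configuration on the graph obtained by copying $T$ over $S$ such that $h$ is unchanged on subsets of $V$, takes equal values on corresponding subsets of $S\cup T$ and $S\cup T'$, and satisfies $I(T';V\mid S)=0$.
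\end{lemma}

\begin{proof}
There are $q^{h(V)+h(T\mid S)+o(1)}$ pairs $(\varphi,\psi)\in\F\times\F_{S\cup T}$ that agree on $S$. For $v\in T$, at most $q^{h(V)+h(T\mid S,v)+o(1)}$ of them have $\psi(v)$ in the image of $\varphi$. This is a negligible proportion, since $v$ is free over $S$. The other pairs are embeddings of the new graph, and we apply Lemma~\ref{lem:reg} to them.

All $\varphi$ lie in the same number of pairs up to a factor $q^{o(1)}$, and so do all $\psi$. Hence a $q^{-o(1)}$ proportion of $\F$, and of $\F_{S\cup T}$, survives. By the definition of a configuration, the same is then true of each of their families of restrictions. This proves the first two claims. The third follows from $h(V,T')=h(V)+h(T\mid S)$.
\end{proof}

Every instance of copying below is an application of this lemma. If we reach a graph containing $H$, then the hosts contain $H$.

Our starting point is a \emph{seed}: a configuration on a Markov path $\mu Q\ell$. Its \emph{parameters} are
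$$d=h(\mu\mid Q),\qquad e=h(Q\mid\mu),\qquad D=h(\ell\mid Q),\qquad E=h(Q\mid\ell).$$
Here $Q$ plays the role of a point, $\mu$ of a lower line and $\ell$ of an upper line.

\begin{lemma}\label{lem:seed}
Let $c,s>0$ and $\theta>1$. Suppose that $\delta(G_n)\ge n^c$ for all large $n$, or that $G=\Gamma(S)$ and $|S\cap[n]|\ge n^c$ for all large $n$. Then some finite subgraphs of $G$ host a seed with
$$h(Q)=s,\qquad d=cs,\qquad e\ge d,\qquad D=c\theta s,\qquad E\ge s+D-\theta s.$$
\end{lemma}

\begin{proof}
Let $M=\lfloor q^s\rfloor$ and $N=\lfloor q^{\theta s}\rfloor$. For each $Q\in[M]$, select $\lceil M^c\rceil$ neighbours $\mu\in[2M]$ and $\lceil N^c\rceil$ neighbours $\ell\in[2N]$. Apply Lemma~\ref{lem:reg} to the resulting paths with $\mu\ne\ell$. Then $h(\mu,Q,\ell)=s+cs+c\theta s$, while $h(Q)\le s$, $d\le cs$ and $D\le c\theta s$. So equality holds in all three bounds, and the path is Markov. The bounds on $e$ and $E$ follow from $h(\mu)\le s$ and $h(\ell)\le\theta s$.
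\end{proof}

\section{Short paths cannot be too heavy}\label{sec:paths}

In this section the hosts are $H$-free. Such graphs may contain $4$-cycles and $6$-cycles, and we need a substitute for large girth. As in work on the Tur\'an numbers of subdivisions~\cite{CL,CJL}, we obtain it by showing that many heavy paths would produce a copy of $H$.

\begin{lemma}\label{lem:two}
Let $xuw$ be a path in a configuration, let $W$ be a possibly empty set of other vertices, and put $J=I(x;w\mid u,W)$. If $J<h(x\mid u,W)$ and $2J<h(w\mid u,W)$, then $xuw$ is light.
\end{lemma}

\begin{proof}
By the first assumption we can copy $x$ over $W\cup\{u,w\}$, obtaining $x'$. Then
$$I(x,x';w\mid u,W)=h(x,x'\mid u,W)-2h(x\mid u,w,W)\le2J.$$
So $w$ is free over $W\cup\{u,x,x'\}$. Copy it twice over this set, obtaining $w_1$ and $w_2$. For $i=1,2$, copy $x$ over $W\cup\{u,w_i\}$, obtaining $x_i$.

Consider the six pairs in $\{x,x'\}\times\{w,w_1,w_2\}$ and the two pairs $(x_i,w_i)$. Each forms with $u$ a path of the same weight as $xuw$. If this weight is positive, we can copy $u$ over each of the eight pairs. The result contains $H$, with $P=u$, $\lambda=x$, $\lambda'=x'$, $\mu_0=w$, $\mu_i=w_i$ and $\ell_i=x_i$.
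\end{proof}

\begin{lemma}\label{lem:three}
Let $axuw$ be a path of weight $\rho>0$ such that $axu$ and $xuw$ are light and $f:=h(w\mid a,x,u)>0$. Then $f+3\rho\le h(x,u\mid a)$.
\end{lemma}

\begin{proof}
Suppose not. Restrict to the path and rename it $ax_1u_1w_2$. Lightness gives $h(x_1\mid a,w_2)=h(u_1\mid a,w_2)=\rho$. Copy $w_2$ over $\{a,x_1,u_1\}$, obtaining $w_0$, and note that $h(w_0\mid a,w_2)\ge f$. Then copy $x_1,u_1,w_0$ over $\{a,w_2\}$, obtaining $x_3,u_3,w_4$.

We now have a path $w_0u_1w_2u_3w_4$, and each $u_j$ is joined to $a$ through a vertex $x_j$ that is determined by $a$ and $u_j$. The three subpaths of length $2$ are light by Lemma~\ref{lem:two}, applied with $W=\{a\}$ and $J=0$. Moreover,
\begin{equation}\label{eq:four}
h(u_1,w_2,u_3\mid a,w_0,w_4)\ge2\rho+2f-h(w\mid a)=f+3\rho-h(x,u\mid a)>0.
\end{equation}

We will find $H$ with $\lambda=a$, $\lambda'=u_3$, $P=w_0$ and $\mu_0=u_1$. The three paths ending in $\mu_0$ are already present. It is enough to show how to add a new vertex joined to $a$, $u_3$ and $w_0$ by new paths of lengths $2$, $2$ and $3$, because doing so twice completes $H$.

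\emph{Case 1: $h(u_1,w_2\mid a,w_0,u_3)>0$ or $h(w_2,u_3\mid a,u_1,w_4)>0$.} The two alternatives are mirror images, so assume the first. Given $w_0$ and $u_3$, each of $u_1,w_2$ determines the other. Hence both are free over $\{a,w_0,u_3,x_3\}$. Copy them over this set, obtaining $u'$ and $w'$. Each of $u_3,x_3$ has conditional entropy $\rho$ given $a,w_0,u',w'$. Copy them over these four vertices, obtaining $u''$ and $x''$. Finally, copy $u',w'$ over $\{a,w_0,u''\}$, which gives a new path of length $3$ from $w_0$ to $u''$. The other two paths are $ax''u''$ and $u_3w'u''$.

\emph{Case 2: both quantities vanish.} Given $a,w_0,w_4$, each of $u_1,w_2,u_3$ now determines the other two. By~\eqref{eq:four}, all three are free over $\{a,w_0,w_4\}$. So is $x_3$, since $x_3$ and $w_4$ determine $u_3$. Copy $w_4$ over $\{a,w_0,u_1,w_2,u_3,x_3\}$, obtaining $w'$. Then copy $u_1,w_2,u_3,x_3$ over $\{a,w_0,w'\}$. The copy of $u_3$ is joined to $a$ through the copy of $x_3$, to $u_3$ through $w'$, and to $w_0$ through the copies of $w_2$ and $u_1$.
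\end{proof}

Fix $\eta=1/200$. Call a configuration \emph{balanced} if $1-\eta\le h(y\mid z)\le1+\eta$ whenever $y$ and $z$ are adjacent. Copying preserves this property.

\begin{corollary}\label{cor:weight}
Let $axuw$ be a path in a balanced configuration with $h(u\mid a,x)\ge0.51$ and $f=h(w\mid a,x,u)\ge0.51$. Then $axu$ and $xuw$ are light, and $axuw$ has weight at most $(2+2\eta-f)/3$.
\end{corollary}

\begin{proof}
Both $I(a;u\mid x)$ and $I(x;w\mid u)$ are at most $1+\eta-0.51<(1-\eta)/2$, so Lemma~\ref{lem:two} applies with $W=\emptyset$. Now use Lemma~\ref{lem:three} and $h(x,u\mid a)\le2+2\eta$.
\end{proof}

\section{Infinite $H$-free graphs cannot be too dense}\label{sec:main}

We first check that finite $H$-free graphs can be dense.

\begin{lemma}\label{lem:gq}
We have $\ex(n,\{C_4,C_6,H\})=\Omega(n^{4/3})$.
\end{lemma}

\begin{proof}
Let $r$ be a power of $2$, and fix a nondegenerate alternating form on $\mathbb F_r^4$. The points of the generalized quadrangle $W(r)$ are the one-dimensional subspaces, and its lines are the totally isotropic two-dimensional subspaces. Its incidence graph is $(r+1)$-regular of girth $8$ on $2(r^3+r^2+r+1)$ vertices. As $r$ is even, it has an automorphism exchanging points and lines~\cite[3.2.1]{PT}.

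Suppose that this graph contains $H$. We may assume that $\lambda$ is a point. Then $\lambda'$, the $\mu_i$ and the $\ell_i$ are points, and $P$ is a line. Collinear points are orthogonal, so $\mu_0,\mu_1,\mu_2$ lie in the two-dimensional space $\langle\lambda,\lambda'\rangle^\perp$. The point $\ell_i$ is orthogonal to $\mu_0$ and $\mu_i$, which span this space. Hence $\ell_i\in\langle\lambda,\lambda'\rangle$ for $i=1,2$, and so $P=\langle\ell_1,\ell_2\rangle=\langle\lambda,\lambda'\rangle$. Thus $\lambda$ and $\mu_0$ lie both on $P$ and on the line that joins them in $H$, a contradiction.
\end{proof}

The next proposition is the heart of the proof. In $W(q)$ there is a seed with $h(Q)=3$ and $d=e=D=E=1$, so the inequality in its hypothesis has to be strict.

\begin{proposition}\label{prop:key}
If the hosts admit a balanced seed with $h(Q)=3$ and $D+2e>3$, then they are not all $H$-free.
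\end{proposition}

\begin{proof}
Suppose that they are. We apply Corollary~\ref{cor:weight} to seven paths $axuw$. In each case $axu$ is Markov, so only $f$ needs to be estimated.

\medskip\noindent\emph{Step 1: an $8$-cycle through $\ell$.}
Copy $Q$ over $\mu$, obtaining $X$, and then $\mu$ over $X$, obtaining $\lambda$. The path $\ell Q\mu X\lambda$ is Markov and $h(\lambda)=3+d-e$. Its weight $t_1$ therefore satisfies
\begin{equation}\label{eq:t1}
t_1\ge(E+d+e+d)-h(\lambda)=E+d+2e-3.
\end{equation}
By the chain rule,
\begin{equation}\label{eq:s1}
h(Q\mid\ell,\lambda)\ge t_1-h(\mu,X\mid Q,\lambda),\qquad h(X\mid\ell,\lambda)\ge t_1-h(Q,\mu\mid\ell,X).
\end{equation}
We have $t_1\ge1-4\eta$. The paths $\ell Q\mu X$ and $Q\mu X\lambda$ have $f\ge1-\eta$, and hence weight at most $1/3+\eta$. So both quantities in~\eqref{eq:s1} are at least $2/3-5\eta$. As $\ell Q\mu$ and $\mu X\lambda$ are light, we also have $h(\mu\mid\ell,\lambda)=t_1$. Copy $Q,\mu,X$ over $\{\ell,\lambda\}$, obtaining $P,\nu,Y$. This gives the cycle
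$$\mathcal C=\ell\,Q\,\mu\,X\,\lambda\,Y\,\nu\,P.$$

\noindent\emph{Step 2: a third path between $\mu$ and $\nu$.}
Let $t_2$ be the weight of $\mu X\lambda Y\nu$. We have $h(\mathcal C)=h(\ell,Q,\mu)+e+d+t_1$ and $h(\ell,Q,\mu,P,\nu)\le h(\ell,Q,\mu)+E+d$. Hence
\begin{equation}\label{eq:t2}
t_2\ge h(X,\lambda,Y\mid\ell,Q,\mu,P,\nu)\ge e+t_1-E\ge d+3e-3.
\end{equation}
Since $\mu X\lambda$ and $\lambda Y\nu$ are light, $h(\lambda\mid\mu,\nu)=t_2\ge1-4\eta$. Next,
\begin{equation}\label{eq:s2}
h(X\mid\mu,\nu)\ge t_2-h(Y,\lambda\mid\nu,X),\qquad h(Y\mid\mu,\nu)\ge t_2-h(X,\lambda\mid\mu,Y).
\end{equation}
By the conditional independence in Step 1, the paths $\nu Y\lambda X$ and $\mu X\lambda Y$ have $f\ge h(X\mid\ell,\lambda)\ge2/3-5\eta$. So they have weight at most $4/9+3\eta$, and both quantities in~\eqref{eq:s2} are at least $5/9-7\eta$. Copy $X,\lambda,Y$ over $\{\mu,\nu\}$, obtaining $X',\lambda',Y'$.

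\medskip\noindent\emph{Step 3: the upper line is not determined.}
Let $Z=\{P,\nu,\lambda,\lambda'\}$. For any set $U$ of vertices of $\mathcal C$, the conditional independence in Step 2 and~\eqref{eq:t2} give
$$I(U;\lambda'\mid P,\nu,\lambda)\le h(\lambda'\mid\nu)-h(\lambda'\mid\mu,\nu)\le e+d-t_2\le3-2e<D.$$
In other words, $h(U\mid Z)>h(U\mid P,\nu,\lambda)-D$. The path $\ell P\nu Y\lambda$ is Markov, so $h(\ell\mid P,\nu,\lambda)=D$. By Step 1, it follows that $h(\ell,Q,\mu\mid P,\nu,\lambda)=D+t_1$. We conclude that
\begin{equation}\label{eq:s3}
h(\ell\mid Z)>0\qquad\text{and}\qquad h(\ell,Q,\mu\mid Z)>t_1.
\end{equation}

\noindent\emph{Step 4: neither are $Q$, $\mu$, $X$ and $X'$.}
The path $\mu Q\ell P$ has $f\ge h(P\mid\ell,\lambda)\ge2/3-5\eta$. So it has weight at most $4/9+3\eta$, and $Q\ell P$ is light. By~\eqref{eq:s3}, we get $h(Q\mid Z)\ge h(\ell\mid Z)>0$ and
\begin{equation}\label{eq:s4}
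h(\mu\mid Z)>t_1-h(Q,\ell\mid\mu,P).
\end{equation}
Thus $h(\mu\mid Z)\ge5/9-7\eta$. Finally,
\begin{equation}\label{eq:s5}
h(X\mid Z)\ge h(\mu\mid Z)-h(X',\mu\mid\lambda',X),\qquad h(X'\mid Z)\ge h(\mu\mid Z)-h(X,\mu\mid\lambda,X').
\end{equation}
By the conditional independence in Step 2, the paths $\lambda'X'\mu X$ and $\lambda X\mu X'$ have $f\ge h(X\mid\mu,\nu)\ge5/9-7\eta>0.51$. So they have weight at most $13/27+3\eta$, and both quantities in~\eqref{eq:s5} are at least $2/27-10\eta>0$.

We may therefore copy $\ell,Q,\mu,X,X'$ over $Z$. The resulting graph is $H$, where $\mu_0=\nu$, $\mu_1=\mu$ and $\mu_2$ is the copy of $\mu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the Tur\'an number, for which Lemma~\ref{lem:gq} gives the lower bound. Suppose that $\ex(n,H)\ge n^{1+\alpha}$ for infinitely many $n$, where $\alpha>1/3$. We may assume that $3\alpha\le1+\eta$. By a theorem of Erd\H{o}s and Simonovits~\cite{ES}, for large $n$ every $n$-vertex graph with at least $n^{1+\alpha}$ edges has a subgraph with $m\ge n^{\alpha(1-\alpha)/(1+\alpha)}$ vertices and at least $\frac25m^{1+\alpha}$ edges, whose degrees differ by a factor depending only on $\alpha$. Deleting edges at random and using the Chernoff bound, we obtain $H$-free graphs on $m\to\infty$ vertices with all degrees $\Theta(m^\alpha)$.

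Put $q=m^{1/3}$ and apply Lemma~\ref{lem:reg} to all paths of length $2$. As in Lemma~\ref{lem:seed}, we get a seed with $h(Q)=3$, $d=D=3\alpha$ and $e,E\ge3\alpha$. The bound on the maximum degree gives $e=E=3\alpha$. This contradicts Proposition~\ref{prop:key}, so $\ex(n,H)=n^{4/3+o(1)}$.

Now let $c=1/3-1/6000$, and suppose that $G$ is $H$-free with $\delta(G_n)\ge n^c$ for all large $n$. Lemma~\ref{lem:seed}, with $s=3$ and $\theta=1.0015/0.9995$, gives a seed with
$$h(Q)=3,\qquad e\ge d=0.9995,\qquad D=1.0015,\qquad E\ge4.0015-3\theta>0.995.$$
In particular $D+2e\ge3.0005$. It remains to bound $e$ and $E$ from above.

Let $y\in\{\mu,\ell\}$ and suppose that $h(y)\le3$. Take all the images of $y$ and $q^{h(y)+o(1)}$ of the images of $Q$. These $q^{h(y)+o(1)}$ vertices span at least $q^{h(y)+h(y\mid Q)-o(1)}$ edges. By the first part of the proof, $h(y)\ge3h(y\mid Q)$. For $y=\mu$ this gives $e=3+d-h(\mu)\le3-2d=1.001$. For $y=\ell$ it is impossible, as $D>1$. So $h(\ell)>3$, which means that $E<D$. Hence the seed is balanced, contradicting Proposition~\ref{prop:key}.
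\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c6}]
In $C_6$-free hosts, Corollary~\ref{cor:weight} can be replaced by a stronger statement that needs no balance: \emph{if $h(u\mid a,x)>0$ and $f>0$, then $axu$, $xuw$ and $axuw$ are all light.} Indeed, if $axu$ is not light, copy $u$ over $\{a,x\}$, obtaining $u'$, and then copy $x$ over each of $\{a,u\}$ and $\{a,u'\}$. This creates a $6$-cycle. The same argument applies to $xuw$. If now $axuw$ is not light, then both $x$ and $u$ are free over $\{a,w\}$, and copying them creates a $6$-cycle.

Suppose that $\delta(G_n)\ge n^{0.303}$ for all large $n$. Lemma~\ref{lem:seed}, with $s=3$ and $\theta=3.91/3$, gives a seed with $e\ge d=0.909$, $D=1.18473$ and $E\ge0.27473$. Then $D+2e>3$, and the right-hand sides of~\eqref{eq:t1} and~\eqref{eq:t2} are positive. Follow the proof of Proposition~\ref{prop:key} using the statement above. Step by step, each of the seven paths has $f>0$ and is therefore light, so the subtracted terms in~\eqref{eq:s1}, \eqref{eq:s2}, \eqref{eq:s4} and~\eqref{eq:s5} vanish. Every vertex that has to be copied is thus free, and $G$ contains $H$.
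\end{proof}

\section{Dense infinite Sidon sets cannot be Desarguesian}\label{sec:sidon}

\begin{lemma}\label{lem:des}
The incidence graph of a projective plane over a field does not contain $H^*$.
\end{lemma}

\begin{proof}
By duality, we may assume that the points of a copy of $H^*$ are points of the plane. Choose vectors representing them so that $o=a-a'=b-b'=c_i-c_i'$. The vector $a-b=a'-b'$ lies on the lines $PAB$ and $PA'B'$, so it represents $P$. Likewise $a-c_i$ represents $Q_i$, and $b-c_i$ represents the common point $R$ of the lines $BC_1C_2$ and $B'C_1'C_2'$. Since $(a-b)+(b-c_i)=a-c_i$, the point $R$ lies on both lines $PQ_i$. These lines are distinct, so $R=P$. But then $P$ and $B$ lie on both $PAB$ and $BC_1C_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:plane}
Suppose that $C_4$-free hosts admit a seed whose middle vertex has $h=1$ and whose parameters satisfy
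$$e\ge d>5/11,\qquad E>3-6d,\qquad D>\max(0,10-19d).$$
Then they are not all $H^*$-free.
\end{proposition}

\begin{proof}
In $C_4$-free hosts, a vertex is determined by any two of its neighbours. We use this throughout. Capital letters denote points, and the other letters denote lines. Name the seed $mB\ell_0$.

\medskip\noindent\emph{Step 1: a triangle.}
Copy $m$ over $B$, obtaining $g$, and $B$ over $g$, obtaining $O$. The Markov path $mBgO$ has weight
$$t_0\ge2e+d-1\ge3d-1>0.$$
Given $m$ and $O$, each of $B,g$ determines the other. Copy them over $\{m,O\}$, obtaining $A$ and $k$. Next copy $m$ over $B$, obtaining $\lambda$. Then copy $B,\ell_0$ over $m$, obtaining $P$ and $\ell$, and discard $\ell_0$. The nine remaining vertices have joint entropy
$$h_0=(1+2d+e)+t_0+d+(e+D)=1+3d+2e+D+t_0.$$

\noindent\emph{Step 2: a second point on $\ell$.}
Let $S_1=\{\ell,\lambda,A,k,O\}$. Then $h(S_1)\le(1+D-E)+1+(1+d+e)$, so
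$$t_1:=h(P,m,B,g\mid S_1)=h_0-h(S_1)\ge2d+e+t_0+E-2\ge6d-3+E>0.$$
The vertices of the path $PmBg$ are adjacent to $\ell,A,\lambda,O$ respectively. Hence, given $S_1$, each of them determines the others. Copy them over $S_1$, obtaining $Q,\bar m,C,\bar g$.

\medskip\noindent\emph{Step 3: a second triangle in perspective from $O$.}
Let $S_2=\{P,\ell,Q,O,k,g,\bar g\}$, so that $h(S_2)\le(1+D+E)+(1+3d)$. The other vertices form the hexagon $AmB\lambda C\bar m$, whose conditional entropy given $S_2$ is
$$t_2=h_0+t_1-h(S_2)\ge2e+t_0+t_1-E-1\ge11d-5>0.$$
Every vertex of the hexagon except $\lambda$ has a neighbour in $S_2$. Going around the hexagon in both directions, we see that given $S_2$, each of its vertices determines all the others. Copy it over $S_2$, obtaining $A'm'B'\lambda'C'\bar m'$.

\medskip\noindent\emph{Step 4: the upper line is not determined.}
Let
$$Z=\{P,O,k,g,m,m',A,A',B,B',\lambda,\lambda'\}.$$
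Exposing these vertices in the given order shows that $h(Z)\le2+6d$, since $A,A',B,B'$ are determined by earlier vertices. The vertices outside $Z$ are $\ell$ and the hexagon $Q\bar mC\bar gC'\bar m'$. Their conditional entropy given $Z$ is
$$t_3=h_0+t_1+t_2-h(Z)\ge D-1-d+t_0+t_1+t_2\ge19d-10+D+E>E.$$
Every vertex of this hexagon except $Q$ has a neighbour in $Z$, and $P,Q$ determine $\ell$. So each vertex of the hexagon has conditional entropy $t_3>0$ given $Z$. Finally,
$$h(\ell\mid Z)\ge h(Q\mid Z)-h(Q\mid\ell)=t_3-E>0.$$
Copying these seven vertices over $Z$ produces $H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
If either of the statements about infinite objects fails, apply Lemma~\ref{lem:seed} with $s=1$, $c=0.483$ and $\theta=0.83/0.483$. We get a seed with $e\ge d=0.483$, $D=0.83$ and $E\ge1.83-\theta>0.111$. As $3-6d=0.102$ and $10-19d=0.823$, this contradicts Proposition~\ref{prop:plane}.

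The finite statement in (i) follows from Lemma~\ref{lem:des} and $\ex(n,C_4)=O(n^{3/2})$. For (ii), choose a prime $p$ such that $M=p^2+p+1$ satisfies $12n\le M=O(n)$. By Singer's theorem~\cite{Singer}, there is a set $S_0\subset\mathbb Z_M$ of size $p+1$ for which the relation $y-x\in S_0$ defines the incidence graph of the projective plane over $\mathbb F_p$. After translating $S_0$, we may assume that the set $S$ of integers in $[n]$ whose residues lie in $S_0$ has size at least $(p+1)n/M=\Omega(\sqrt n)$.

In a copy of $C_4$ or $H^*$ in $\Gamma(S)$, two vertices on the same side are joined by a path with at most $24$ edges, so they differ by less than $12n$. The copy therefore remains injective modulo $M$. This is impossible in a projective plane over a field, so $S$ is a Sidon set and $\Gamma(S)$ is $H^*$-free.
\end{proof}

\section{Concluding remarks and open problems}

Our proofs use the degree condition at only two scales, $n$ and $n^\theta$. In contrast, the logarithmic losses of Erd\H{o}s and of Conlon, Fox and Sudakov come from summing over an unbounded number of scales. We have not tried to optimize the constants, and it would be interesting to determine the largest exponent of $\delta(G_n)$ that an infinite $H$-free graph can have.

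The original problems remain open: the conjectures of Erd\H{o}s and Cilleruelo, and the question whether $\liminf\delta(G_n)/n^{1/3}=0$ for all $C_6$-free graphs. By Theorem~\ref{thm:c6}, a negative answer to the last question would require graphs that do not embed, even locally, in the quadrangles $W(2^k)$.

The graphs $H$ and $H^*$ are absent from the extremal examples because of an incidence theorem. Which other bipartite graphs exhibit a polynomial gap? In particular, can the pair $\{C_4,H^*\}$ be replaced by a single graph with Tur\'an number $\Theta(n^{3/2})$, and can the ratio between the infinite and the finite exponent be arbitrarily small?

\end{document}
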